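# Efficient Bayesian network learning without faithfulness via sample recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which discrete Bayesian networks can be learned in polynomial time when the graph is unknown and nothing is assumed about the conditional probability tables. We show that a bound on a single graph parameter suffices. A DAG has *descendant width* at most $b$ if the descendants of each node, together with the node itself, have at most $b$ outside parents. Every such network on $d$ variables with $q$ states can be learned to total variation error $\epsilon$ in time $(dq)^{O(b)}\epsilon^{-O(1)}$, in the sense that the learner outputs a sampler. Faithfulness, positivity, edge strength and identifiability conditions are all unnecessary. Width three already allows linear treewidth, unbounded depth and unbounded out-degree. For strictly positive networks of bounded degree, with probabilities bounded below, the time remains polynomial up to $b\lesssim\log d$. As an application, on any skeleton of bounded degree and for all but a $1/d$ fraction of causal orders, every choice of parameters is learnable in polynomial time. The algorithm never looks for an ordering. It finds small separators by local search and then repeatedly exchanges pieces of the training samples.

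## 1 Introduction

A Bayesian network (BN) describes a joint distribution by a directed acyclic graph (DAG) and one conditional probability table per node. If the in-degree is bounded, then nearly linearly many samples suffice to learn the distribution in total variation (Canonne et al., 2017). If a topological order is also known, it can be learned in polynomial time. The computational difficulty is the unknown order, and the general-purpose algorithms take exponential time (see Canonne et al., 2026).

Efficient methods usually assume that the parameters reveal the order, or at least its equivalence class. Faithfulness and equal noise variances are assumptions of this kind. Gao and Aragam (2021) asked how far such assumptions can be weakened. They recover the DAG in polynomial time under a sparsity condition, namely that Markov boundaries inside certain ancestral sets have size $O(\log d)$. They also need an identifiability condition on conditional entropies, and a condition that makes greedy selection exact.

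This paper shows that, if the goal is to learn the distribution, a sparsity condition alone is enough. We bound the Markov boundary of the whole set of descendants of a node, and allow the parameters to be arbitrary. They may include deterministic relations, exact cancellations and arbitrarily weak edges. The DAG is not identifiable in this generality, so our learner returns a generator in the sense of Kearns et al. (1994): a randomized procedure whose output law is close to the target. It does not return a graph or a normalized density.

### 1.1 Contributions

1. *Learning by recombination* (Algorithm 1, Theorem 3.2). We prove that exchanging conditionally independent pieces among the training samples produces a generator. The exchanges need not be consistent with any one DAG. It is enough that all of them are valid and that the necessary ones are among them.
2. *Local separator search* (Algorithm 2, Proposition 4.1). We find such a list of exchanges from marginals on $2b+1$ variables, with no lower bound on the strength of any dependence.
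3. *Learning without conditions on the parameters* (Theorem 5.1). Every BN of descendant width $b$ is learnable in time $(dq)^{O(b)}\epsilon^{-O(1)}$. This includes all bounded-degree networks of constant depth.
4. *Logarithmic width* (Theorem 5.2). The dependence on $b$ improves to $q^{O(b)}$ for positive networks of bounded degree. The same holds for arbitrary networks whose moral graph is given, and then $O(dq^{b+1}/\epsilon^2)$ samples suffice. This is minimax optimal for binary variables.
5. *Almost all orders* (Theorem 5.3). On a worst-case skeleton of bounded degree with a random causal order, worst-case parameters are learnable in polynomial time.

### 1.2 Related work

Finding a BN with a prescribed number of parameters is NP-hard (Chickering et al., 2004), even under the promise that one exists (Bhattacharyya et al., 2024a). Polynomial-time guarantees for all parameter values are known for trees (Chow and Liu, 1968; Bhattacharyya et al., 2021). They are also known for polytrees and chordal networks with a given skeleton, and for moral graphs of bounded vertex cover number (Choo et al., 2024; Bhattacharyya et al., 2024b).

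The closest earlier work concerns thin junction trees (Narasimhan and Bilmes, 2004; Chechetka and Guestrin, 2007). Chechetka and Guestrin learn them in polynomial time when dependencies inside cliques are sufficiently strong. Their idea of certifying a large conditional independence by tests on small sets is the basis of Section 4, where we extend it from junction trees to arbitrary BNs. All of the classes above have bounded treewidth.

Beyond bounded treewidth, Abbeel et al. (2006) learn positive factor graphs of bounded degree, but their output comes with no efficient sampler. This distinction matters. Under the computational Diffie–Hellman assumption, learning to sample from an Ising model can be hard even when its parameters are given (Risteski and Vuong, 2026). Koehler et al. (2024) obtain generators by starting a Markov chain at the data, at a cost that grows with the number of slow modes. In our class, single-site dynamics can have exponentially many. Hu et al. (2026) learn the outputs of shallow channel circuits on lattices, including classical ones. We know of no earlier polynomial-time guarantee for constant-depth BNs with arbitrary parameters on arbitrary graphs of bounded degree.

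Our algorithm combines several known ideas.

- Exchanging a cluster of disagreements between two replicas is due to Houdayer (2001). Ochoa et al. (2018) used it empirically to enlarge a pool of samples.
- Population recombination has been analyzed for product equilibria and for Ising models at high temperature (Caputo and Parisi, 2022; Caputo and Sinclair, 2023; Caputo and Morellini, 2025).
- Deducing approximate invariance from a bound on entropy growth is a standard device (Kaimanovich and Vershik, 1983; Liu et al., 2024).

The new step is to show that, for a BN, this approximate invariance makes the output nearly independent of the training data.

## 2 Preliminaries

**Notation.** Let $V=[d]$ with $d\ge2$, and let $\Sigma$ be an alphabet of size $q\ge2$. The vector $X\in\Sigma^d$ has law $P$. Logarithms are natural, and $\Lambda=d\log q$. We write $H$, $I$, $\mathrm{KL}$ and $\mathrm{TV}$ for entropy, mutual information, relative entropy and total variation distance. A hat denotes a plug-in estimate.

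In a DAG, $\mathrm{pa}(v)$ is the set of parents of $v$, and $\mathrm{pa}(A)=\bigcup_{v\in A}\mathrm{pa}(v)$. The sets $\mathrm{de}(A)$ and $\mathrm{an}(A)$ of descendants and ancestors *include $A$ itself*, and $\mathrm{nd}(v)=V\setminus\mathrm{de}(v)$. The *family* of $v$ is $\{v\}\cup\mathrm{pa}(v)$. The *moral graph* joins any two nodes that belong to a common family. The *depth* is the largest number of nodes on a directed path.

**Graphical models.** We say that $P$ *factorizes* over a DAG $G$ if
$$P(x)=\prod_{v\in V}P(x_v\mid x_{\mathrm{pa}(v)}).$$
Zero probabilities are allowed, and $G$ need not be minimal. In this case $X_v$ is independent of $X_{\mathrm{nd}(v)}$ given $X_{\mathrm{pa}(v)}$, and $H(P)=\sum_vH(X_v\mid X_{\mathrm{pa}(v)})$.

**Learning.** An algorithm *$\epsilon$-learns* $P$ if it turns i.i.d. samples from $P$ into a generator whose output law $Q$ satisfies
$$\mathbb E\,\mathrm{TV}(Q,P)\le\epsilon .$$
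Here $Q$ is the law *conditional on the training data*, and the expectation is over that data. Replaying a training sample therefore does not qualify. Repeated runs of the generator give independent draws from $Q$ and use no further data. Running time includes training and the production of one draw. By Markov's inequality, an $\epsilon^2$-learner has error at most $\epsilon$ with probability at least $1-\epsilon$.

## 3 Learning by recombination

### 3.1 Conditions for learnability

**Definition 1.** The *descendant boundary* of $v$ is $\partial(v)=\mathrm{pa}(\mathrm{de}(v))\setminus\mathrm{de}(v)$. The *descendant width* of $G$ is $\max_v|\partial(v)|$. A distribution has width at most $b$ if it factorizes over some DAG of descendant width at most $b$.

Clearly $\mathrm{pa}(v)\subseteq\partial(v)\subseteq\mathrm{nd}(v)$, so the width bounds the in-degree. Every family that meets $\mathrm{de}(v)$ lies inside $\mathrm{de}(v)\cup\partial(v)$. Hence all moral neighbors of $\mathrm{de}(v)$ lie in $\partial(v)$, and
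$$X_{\mathrm{de}(v)}\perp X_{\mathrm{nd}(v)\setminus\partial(v)}\mid X_{\partial(v)}.\tag{1}$$

**Lemma 3.1.**

1. A DAG with in-degree at most $k$ and $|\mathrm{de}(v)|\le s$ for all $v$ has width at most $ks$.
2. A BN whose moral graph has treewidth at most $w$ defines a distribution of width at most $w$.

The two cases are different in nature. The first permits expanders but no long paths, while the second permits long paths but no expanders. Bounded width permits both at once.

**Example 1.** Put a source node at each vertex of a 3-regular expander, and give each pair of adjacent sources a common child. From any of these nodes, grow a directed tree of any size, pointing away from the node. The resulting DAG has width three. Its moral graph contains the expander, so its treewidth can be $\Omega(d)$. Its depth and out-degree are unrestricted.

For $x,y\in\Sigma^d$, let $D(x,y)=\{u:x_u\ne y_u\}$. A *crossover* is a map $\beta:2^V\to2^V$ with $\beta(D)\subseteq D$. It acts on a pair $(x,y)$ by exchanging the coordinates in $\beta(D(x,y))$. The action preserves $D(x,y)$, so it is an involution of $\Sigma^d\times\Sigma^d$. We write $\sigma_j$ for the action of $\beta_j$, and use the same symbol for its action on measures.

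**Condition 1.** The distribution $P$ factorizes over $G$, and the nonempty list of crossovers $(\beta_j)$ has the following properties.

- **(C1) Soundness.** For every $j$, $\ \mathrm{TV}\big(\sigma_j(P\otimes P),P\otimes P\big)\le\eta$.
- **(C2) Completeness.** For every $v$ there is a set $S_v$ with $\mathrm{pa}(v)\subseteq S_v\subseteq\mathrm{nd}(v)$ and $|S_v|\le b$ such that, for each $D\subseteq V\setminus S_v$, the set $\mathrm{de}(v)\cap D$ is a disjoint union of some of the sets $\beta_j(D)$.

Property (C2) says that two samples which agree on $S_v$ can exchange all descendants of $v$ by a sequence of listed moves. The algorithm does not need to know $G$, the sets $S_v$, or which moves these are.

> **Algorithm 1: Recombination generator**
>
> **Input:** $N$ stored samples, a list of crossovers, an integer $T$.
>
> 1. Copy the samples, in uniformly random order, into the rows of an $N\times d$ array.
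> 2. Draw $t$ uniformly from $\{0,\dots,T-1\}$. Repeat $t$ times:
>    - Choose a crossover uniformly from the list. With probability $1/2$, apply it to rows 1 and 2.
>    - Permute the rows uniformly at random.
> 3. Return row 1.

**Theorem 3.2.** Let $\epsilon\in(0,1)$, and suppose that a fixed list of at most $J$ crossovers satisfies Condition 1. If
$$N\ge\frac{dq^{b+1}}{\epsilon^2},\qquad T\ge\frac{2^{13}N^3J^2d^4\Lambda^5}{\epsilon^8},\qquad\eta\le\frac{\epsilon^4}{100\Lambda^2T},\tag{2}$$
then the output law $Q$ of Algorithm 1, given $N$ i.i.d. samples from $P$, satisfies $\mathbb E\,\mathrm{TV}(Q,P)\le2\epsilon$.

### 3.2 Algorithmic interpretation

The proof, in Appendix C, looks at the array in two ways.

Averaged over the data, the array stays close to $P^{\otimes N}$ by (C1). In particular, its empirical marginals on small sets remain accurate.

Conditional on the data, the entropy of the array never decreases and never exceeds $N\Lambda$. At a typical time, therefore, every crossover leaves its law almost unchanged. By (C2), we can then replace $X_v$ in row 1 by its value in a random row with the same values on $S_v$. This hardly changes the joint law of $X_v$ and $X_{\mathrm{nd}(v)}$ in row 1. Thus each coordinate of row 1 has nearly the correct conditional entropy given its nondescendants.

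Summing along the true order shows that row 1 has entropy nearly $H(P)$ *even given the data*. Its unconditional law is close to $P$, so it is almost independent of the data. The true order is used only in this argument, and never by the algorithm.

## 4 Local separator search

We now construct a list satisfying Condition 1. Fix a threshold $\kappa>0$ and an integer $k\ge1$. For $S\subseteq V$, call a set $F\subseteq V\setminus S$ *tied given $S$* if $2\le|F|\le k+1$ and
$$\widehat I(X_{F_1};X_{F_2}\mid X_S)>\kappa$$
for every partition of $F$ into two nonempty sets $F_1,F_2$. Let $\Gamma_S$ be the graph on $V\setminus S$ that joins any two nodes lying in a common tied set. Testing pairs alone would miss dependencies such as parities.

> **Algorithm 2: Separator search**
>
> **Input:** samples, $b$, $\kappa$.
>
> 1. For each $S\subseteq V$ with $|S|\le b$, compute $\Gamma_S$ with $k=b$.
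> 2. For each such $S$ and each connected component $C$ of $\Gamma_S$, output the crossover $\beta_{S,C}$, where $\beta_{S,C}(D)=C\cap D$ if $D\cap S=\emptyset$, and $\beta_{S,C}(D)=\emptyset$ otherwise.

**Proposition 4.1.** Suppose that $P$ has width at most $b$, where $b\ge1$. Suppose also that all plug-in entropies of at most $2b+1$ variables have error at most $\kappa/6$. Then Algorithm 2 returns at most $d(d+1)^b$ crossovers, and they satisfy Condition 1 with
$$\eta=8\sqrt{d\Lambda}\,(b\kappa)^{1/8}.$$

The proof is in Appendix D. No gap around the threshold is needed. A dependence that goes undetected only adds crossovers, and those crossovers are nearly valid.

## 5 Learning Bayesian networks

### 5.1 Algorithm

The learner splits the data in two. It uses the first part to construct a list of crossovers, and stores the second part for Algorithm 1.

In general the list comes from Algorithm 2. When a suitable undirected graph $\Gamma$ on $V$ is available, we can avoid enumerating separators by using the $d$ *cluster crossovers* of Houdayer (2001):
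$$\beta_u(D)=\begin{cases}\text{the component of }u\text{ in the induced subgraph }\Gamma[D],&u\in D,\\ \emptyset,&u\notin D.\end{cases}\tag{3}$$
The agreement set of two samples then supplies the separator. Two independent samples agree on any given $b$ coordinates with probability at least $q^{-b}$, which explains why the cost will be $q^{O(b)}$ in place of $d^{O(b)}$.

### 5.2 Main statistical guarantees

**Theorem 5.1.** For every $b\ge1$ and $\epsilon\in(0,1)$, there is an algorithm that $\epsilon$-learns every distribution on $\Sigma^d$ of width at most $b$, using
$$(dq)^{O(b)}\,\epsilon^{-O(1)}$$
samples and time. The constants in the exponents are absolute.

The bound involves no property of the conditional probability tables. The next result reaches logarithmic width.

**Theorem 5.2.** Suppose that $P$ factorizes over a DAG $G$ of descendant width at most $b$, and let $\epsilon\in(0,1)$.

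**(a)** Given the moral graph of $G$, one can $\epsilon$-learn $P$ from $\lceil4dq^{b+1}/\epsilon^2\rceil$ samples in time $\mathrm{poly}(d,q^b,1/\epsilon)$.

**(b)** Suppose instead that no graph is given, but that $P$ is strictly positive. Suppose that each $P(x_u\mid x_{V\setminus\{u\}})$ is at least $\delta$ and depends on at most $m$ of the other coordinates, where $m\ge1$. Then one can $\epsilon$-learn $P$ using $q^{O(b)}(dq/\delta)^{O(m)}\epsilon^{-O(1)}$ samples and time.

The hypothesis of (b) holds with $m=\Delta^2$ and $\delta=\delta_0^{\Delta+1}$ for any BN whose skeleton has degree at most $\Delta$ and whose table entries are at least $\delta_0$. For fixed $q,\Delta$ and $\delta_0\ge1/\mathrm{poly}(d)$, the running time is polynomial whenever $b\lesssim\log d$.

For $q=2$ and $b<d/2$, the sample size in (a) is optimal up to a constant. Canonne et al. (2017, Appendix A) prove that $\Omega(2^bd/\epsilon^2)$ samples are needed for the known DAG in which $b$ sources are the parents of all other nodes. That DAG has width $b$. In particular, no bound in terms of width alone can be polynomial beyond $b\lesssim\log d$.

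**Remark 1.** Descendant width and the parameter $M$ of Gao and Aragam (2021) both measure Markov boundaries inside ancestral sets, but neither bounds the other. A binary tree directed toward its root has width two, and $M$ can be of order $d$. A two-layer DAG of in-degree two has $M\le2$, and its width can be large if the out-degrees are large.

### 5.3 Application to shallow networks and random orders

Positivity can also be removed in two natural cases in which the width is unbounded.

**Theorem 5.3.** Fix $q\ge2$ and $\Delta\ge2$. There is an algorithm with running time $\mathrm{poly}(d,1/\epsilon)$, which is given no information about the graph, with the following guarantees.

**(a)** It $\epsilon$-learns every BN whose skeleton has degree at most $\Delta$ and whose depth is at most $\log\log d/((2\Delta+1)\log\Delta)$.

**(b)** Take any graph on $V$ of degree at most $\Delta$, and orient it by a uniformly random order of $V$. With probability at least $1-1/d$, the algorithm $\epsilon$-learns *every* distribution that factorizes over the resulting DAG.

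In (b), the parameters may be chosen adversarially after the order is drawn. The usual justification of faithfulness is that it holds for almost all parameters on every DAG. Part (b) gives a guarantee with the opposite quantifiers: all parameters, for almost all orders.

## 6 Conclusion

A bound on descendant boundaries suffices to learn a Bayesian network in polynomial time, whatever its parameters. Recombination makes this possible because it uses valid conditional independences directly, without assembling them into one DAG.

Our results do not cover all networks of bounded in-degree, and the polynomial exponents are large. Three questions remain open here.

- Can the time in Theorem 5.1 be reduced to $q^{O(b)}d^{O(k)}$ for in-degree $k$?
- Can a normalized density also be learned for networks of bounded width?
- Are constant-depth networks learnable when the in-degree is bounded but the out-degree is not?

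## Appendix A. Preliminary bounds

We use Pinsker's inequality in the form $\mathrm{TV}^2\le\mathrm{KL}/2$, together with three standard estimates.

**Lemma A.1.** If $p,p'$ are distributions on a set of at most $q^d$ points, then $|H(p)-H(p')|\le4\Lambda\sqrt{\mathrm{TV}(p,p')}$.

*Proof.* Let $\theta=\mathrm{TV}(p,p')$. Fano's inequality, applied to a maximal coupling, bounds the difference by $\theta\Lambda+h(\theta)$, where $h$ is the binary entropy. Now use $h(\theta)\le2\sqrt\theta$ and $2\le3\Lambda$. ∎

**Lemma A.2.** With $O\big((\Lambda/\kappa)^4(q^\ell+\ell\log d+\log(1/\epsilon))\big)$ samples, with probability at least $1-\epsilon$, all plug-in entropies of at most $\ell$ variables have error at most $\kappa/6$.

*Proof.* There are at most $(d+1)^\ell$ sets of variables, and each determines at most $2^{q^\ell}$ events. By Hoeffding's inequality and a union bound, all these empirical marginals have total variation error at most $(\kappa/(24\Lambda))^2$. Apply Lemma A.1. ∎

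**Lemma A.3.** For $N$ i.i.d. samples and $|S|\le b$,
$$\mathbb E\,\widehat H(X_v\mid X_S)\ge H(X_v\mid X_S)-q^{b+1}/N .$$

*Proof.* If $p$ is supported on at most $K$ points, then
$$0\le H(p)-\mathbb EH(\widehat p)=\mathbb E\,\mathrm{KL}(\widehat p\,\|\,p)\le\mathbb E\,\chi^2(\widehat p\,\|\,p)\le K/N.$$
Apply the upper bound to $(X_v,X_S)$ and the lower bound to $X_S$. ∎

## Appendix B. Proof of Lemma 3.1

The first claim is immediate from Definition 1.

For the second, take a chordal supergraph of the moral graph with cliques of size at most $w+1$. Orient it by the reverse of a perfect elimination order. In the resulting DAG, every parent set is a clique of size at most $w$. The distribution is a product of clique functions, and summing out the variables in elimination order shows that it factorizes over this DAG.

It remains to show that $\partial(v)=\mathrm{pa}(v)$. Suppose that $p\notin\mathrm{de}(v)$ is a parent of some $u\in\mathrm{de}(v)\setminus\{v\}$. The node $u$ also has a parent $u'\in\mathrm{de}(v)$, and $p$ is adjacent to $u'$. The edge must be $p\to u'$, because $p\notin\mathrm{de}(v)$. Repeating the argument with $u'$ in place of $u$ eventually gives $p\to v$. ∎

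## Appendix C. Proof of Theorem 3.2

Let $Z_t$ be the array after $t$ steps, and let $\nu_t$ be its law given the data. This law is invariant under permutations of the rows. We extend $\sigma_j$ to arrays by letting it act on rows 1 and 2, and define
$$\alpha_{t,j}=\mathrm{TV}(\nu_t,\sigma_j\nu_t),\qquad\alpha_t=\sum_j\alpha_{t,j}.$$
We may assume that the list has exactly $J$ entries, since decreasing $J$ preserves (2). The data are held fixed in Sections C.1 and C.2.

### C.1 Approximate invariance

**Lemma C.1.** $\displaystyle\frac1T\sum_{t=0}^{T-1}\alpha_t^2\le\frac{2J^2N\Lambda}{T}$.

*Proof.* Put $\mu_j=(\nu_t+\sigma_j\nu_t)/2$. Since $\sigma_j$ is a bijection, $H(\sigma_j\nu_t)=H(\nu_t)$. Pinsker's inequality then gives
$$H(\mu_j)-H(\nu_t)=\tfrac12\mathrm{KL}(\nu_t\|\mu_j)+\tfrac12\mathrm{KL}(\sigma_j\nu_t\|\mu_j)\ge\tfrac12\alpha_{t,j}^2 .$$
The law $\nu_{t+1}$ is the average of the $\mu_j$ over $j$ and over row permutations. By concavity of entropy and the Cauchy–Schwarz inequality,
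$$H(\nu_{t+1})-H(\nu_t)\ge\frac1{2J}\sum_j\alpha_{t,j}^2\ge\frac{\alpha_t^2}{2J^2}.$$
Sum over $t$, and use $0\le H(\nu_t)\le N\Lambda$. ∎

For $v\in V$ and $i\in[N]$, let $\tau_{v,i}$ be the map on arrays that exchanges the coordinates $\mathrm{de}(v)$ of rows $1$ and $i$ if these rows agree on $S_v$. It does nothing otherwise.

**Lemma C.2.** $\mathrm{TV}(\nu_t,\tau_{v,i}\nu_t)\le\alpha_t$.

*Proof.* The case $i=1$ is trivial, and by row symmetry we may take $i=2$. Let $\nu^D$ be the restriction of $\nu_t$ to the set of arrays whose first two rows disagree exactly on $D$. Each of these sets is preserved by $\tau_{v,2}$ and by every $\sigma_j$.

If $D$ meets $S_v$, then $\tau_{v,2}$ is the identity on this set. Otherwise, by (C2), it coincides there with a composition of distinct maps $\sigma_j$. Bijections preserve the $\ell_1$ norm, so in both cases the triangle inequality gives
$$\|\nu^D-\tau_{v,2}\nu^D\|_1\le\sum_j\|\nu^D-\sigma_j\nu^D\|_1 .$$
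Sum over $D$. ∎

### C.2 The entropy of one row

Write $z^i$ for row $i$ of an array $z$. Let $\widehat H_z$ denote entropy under the empirical distribution of the rows of $z$.

**Lemma C.3.** If $Z\sim\nu_t$, then
$$H(Z^1)\ge\sum_v\mathbb E\,\widehat H_Z(X_v\mid X_{S_v})-4d\Lambda\sqrt{N\alpha_t}.$$

*Proof.* Fix $v$. Let $K(z)=\{i:z^i_{S_v}=z^1_{S_v}\}$, a set that contains $1$. Given $Z$, draw $\iota$ uniformly from $K(Z)$, and put $Y=Z^\iota_v$. We first show that
$$\mathrm{TV}\Big(\mathrm{Law}(Z^1_{\mathrm{nd}(v)},Z^1_v),\ \mathrm{Law}(Z^1_{\mathrm{nd}(v)},Y)\Big)\le N\alpha_t.\tag{4}$$

For a test function $g$ with values in $[0,1]$, define
$$f_i(z)=\frac{\mathbf 1\{i\in K(z)\}}{|K(z)|}\,g\big(z^1_{\mathrm{nd}(v)},z^1_v\big)\in[0,1].$$
The map $\tau_{v,i}$ changes no entry in the columns $\mathrm{nd}(v)$, and these columns include $S_v$. It therefore preserves $K(z)$ and $z^1_{\mathrm{nd}(v)}$. When $i\in K(z)$, it replaces $z^1_v$ by $z^i_v$. Consequently
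$$\sum_i\mathbb Ef_i(Z)=\mathbb E\,g\big(Z^1_{\mathrm{nd}(v)},Z^1_v\big),\qquad\sum_i\mathbb Ef_i(\tau_{v,i}Z)=\mathbb E\,g\big(Z^1_{\mathrm{nd}(v)},Y\big).$$
By Lemma C.2, corresponding summands differ by at most $\alpha_t$. This proves (4).

The two laws in (4) have the same first marginal. Lemma A.1 therefore gives
$$H\big(Z^1_v\mid Z^1_{\mathrm{nd}(v)}\big)\ge H\big(Y\mid Z^1_{\mathrm{nd}(v)}\big)-4\Lambda\sqrt{N\alpha_t}\ge H(Y\mid Z)-4\Lambda\sqrt{N\alpha_t}.$$
Given $Z$, the law of $Y$ is the empirical conditional law of $X_v$ given $X_{S_v}=Z^1_{S_v}$. By row symmetry,
$$H(Y\mid Z)=\mathbb E\,\frac1N\sum_{i=1}^N\widehat H_Z\big(X_v\mid X_{S_v}=Z^i_{S_v}\big)=\mathbb E\,\widehat H_Z(X_v\mid X_{S_v}).$$

Finally, apply the chain rule to $Z^1$ along a topological order of $G$. All predecessors of $v$ lie in $\mathrm{nd}(v)$, so $H(Z^1)\ge\sum_vH(Z^1_v\mid Z^1_{\mathrm{nd}(v)})$. ∎

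### C.3 Averaging over the data

From now on, expectations include the data. The unconditional law of $Z_0$ is $P^{\otimes N}$. By (C1), one step of the chain moves $P^{\otimes N}$ by at most $\eta$ in total variation. Markov kernels do not increase this distance, so
$$\mathrm{TV}\big(\mathrm{Law}(Z_t),P^{\otimes N}\big)\le T\eta\qquad(0\le t<T).\tag{5}$$

Since $\mathrm{pa}(v)\subseteq S_v\subseteq\mathrm{nd}(v)$, we have $\sum_vH(X_v\mid X_{S_v})=H(P)$. Each empirical conditional entropy lies in $[0,\log q]$. Thus (5) and Lemma A.3 give
$$\sum_v\mathbb E\,\widehat H_{Z_t}(X_v\mid X_{S_v})\ge H(P)-\frac{dq^{b+1}}N-\Lambda T\eta\ge H(P)-\epsilon^2-\Lambda T\eta.$$
By Lemma C.1, Jensen's inequality and (2),
$$\frac1T\sum_{t<T}4d\Lambda\sqrt{N\alpha_t}\le4d\Lambda\Big(\frac{2N^3J^2\Lambda}{T}\Big)^{1/4}\le\frac{\epsilon^2}2 .$$
The law $Q$ is the average over $t$ of the first-row marginals of $\nu_t$. Concavity of entropy and Lemma C.3 now yield
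$$\mathbb E\,H(Q)\ge H(P)-\tfrac32\epsilon^2-\Lambda T\eta.$$

Let $\overline Q=\mathbb EQ$. By (5), $\mathrm{TV}(\overline Q,P)\le T\eta$, and Lemma A.1 gives $H(\overline Q)\le H(P)+4\Lambda\sqrt{T\eta}$. Condition (2) implies $T\eta\le\epsilon<1$ and $5\Lambda\sqrt{T\eta}\le\epsilon^2/2$. Hence
$$\mathbb E\,\mathrm{KL}(Q\,\|\,\overline Q)=H(\overline Q)-\mathbb E\,H(Q)\le\tfrac32\epsilon^2+5\Lambda\sqrt{T\eta}\le2\epsilon^2.$$
By the inequalities of Pinsker and Jensen, $\mathbb E\,\mathrm{TV}(Q,\overline Q)\le\epsilon$. Therefore $\mathbb E\,\mathrm{TV}(Q,P)\le\epsilon+T\eta\le2\epsilon$. ∎

## Appendix D. Proofs of Proposition 4.1 and Theorem 5.1

A conditional mutual information is a signed sum of four entropies. Entropy errors of at most $\kappa/6$ therefore give errors of at most $\kappa$ in all the tests that define tied sets.

**Lemma D.1.** Suppose that all tests defining the tied sets given $S$ have error at most $\kappa$. Let $F\subseteq V\setminus S$ with $|F|\le k+1$.

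1. If $F$ splits into two nonempty parts that are independent given $X_S$, then $F$ is not tied.
2. The set $F$ has a partition into pieces, each a singleton or a tied set, such that $I(X_A;X_{F\setminus A}\mid X_S)\le2k\kappa$ for every union $A$ of pieces.

*Proof.* For the first claim, the estimate for that split is at most $\kappa$.

For the second, start from $F$. As long as some piece is neither a singleton nor tied, split it along a partition whose estimate is at most $\kappa$. There are at most $k$ splits, and each has true conditional mutual information at most $2\kappa$. Telescoping gives
$$\sum_{\text{pieces }F'}H(X_{F'}\mid X_S)-H(X_F\mid X_S)\le2k\kappa.$$
By subadditivity of entropy, the left side is at least $I(X_A;X_{F\setminus A}\mid X_S)$. ∎

*Proof of Proposition 4.1.* Let $G$ be a DAG of width at most $b$ over which $P$ factorizes. There are at most $(d+1)^b$ sets $S$, and each $\Gamma_S$ has at most $d$ components.

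*Completeness.* Take $S_v=\partial(v)$. By (1) and Lemma D.1(1), no set that is tied given $S_v$ meets both $\mathrm{de}(v)$ and its complement. So $\mathrm{de}(v)$ is a union of components of $\Gamma_{S_v}$. The crossovers of these components verify (C2).

*Soundness.* Fix any $S$ with $|S|\le b$ and any component $C$ of $\Gamma_S$. Put $C'=V\setminus(S\cup C)$, and define
$$P^\times(x)=P(x_S)\,P(x_C\mid x_S)\,P(x_{C'}\mid x_S),$$
with $P^\times(x)=0$ when $P(x_S)=0$.

Let $F$ be a family of $G$, so that $|F|\le b+1$. Apply Lemma D.1(2) to $F\setminus S$. Every piece lies entirely in $C$ or entirely in $C'$. Hence the marginals on $F\cup S$ satisfy
$$\mathrm{KL}\big(P_{F\cup S}\,\|\,P^\times_{F\cup S}\big)=I(X_{F\cap C};X_{F\cap C'}\mid X_S)\le2b\kappa.$$
Thus $P$ and $P^\times$ differ by at most $\sqrt{b\kappa}$ in total variation on each family. By Lemma A.1, the values of $H(X_v\mid X_{\mathrm{pa}(v)})$ under the two laws differ by at most $8\Lambda(b\kappa)^{1/4}$.

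The inequality $H(X)\le\sum_vH(X_v\mid X_{\mathrm{pa}(v)})$ holds under every law, and it is an equality under $P$. Therefore
$$\mathrm{KL}(P\,\|\,P^\times)=I(X_C;X_{C'}\mid X_S)=H(P^\times)-H(P)\le8d\Lambda(b\kappa)^{1/4}.$$
It follows that $\mathrm{TV}(P,P^\times)\le2\sqrt{d\Lambda}\,(b\kappa)^{1/8}$. The crossover $\beta_{S,C}$ preserves $P^\times\otimes P^\times$ exactly. It therefore moves $P\otimes P$ by at most $4\,\mathrm{TV}(P,P^\times)$, which proves (C1). ∎

*Proof of Theorem 5.1.* Put $J=d(d+1)^b$. Choose the smallest integers $N,T$ and then the largest $\eta$ allowed by (2). Set
$$\kappa=\frac1b\Big(\frac{\eta}{8\sqrt{d\Lambda}}\Big)^8 .$$
Each of $J,N,T$ and $1/\kappa$ is at most $(dq)^{O(b)}\epsilon^{-O(1)}$. The same bound holds for the sample size in Lemma A.2 with $\ell=2b+1$, and for the running times of both algorithms.

With probability at least $1-\epsilon$, the first part of the data gives a list satisfying Condition 1. The second part is independent of this list, so Theorem 3.2 applies conditionally on it. The expected error is at most $3\epsilon$. Replace $\epsilon$ by $\epsilon/3$. ∎

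## Appendix E. Proof of Theorem 5.2

**Lemma E.1.** Consider the cluster crossovers (3) of a graph $\Gamma$.

1. Suppose that, for each $v$, the set $S_v$ satisfies $\mathrm{pa}(v)\subseteq S_v\subseteq\mathrm{nd}(v)$, has size at most $b$, and contains all $\Gamma$-neighbors of $\mathrm{de}(v)$ outside $\mathrm{de}(v)$. Then (C2) holds.
2. If a distribution $P'$ is a product of functions on cliques of $\Gamma$, then each cluster crossover preserves $P'\otimes P'$. Consequently (C1) holds for $P$ with $\eta=4\,\mathrm{TV}(P,P')$.

*Proof.* If $D\cap S_v=\emptyset$, then $\mathrm{de}(v)\cap D$ is a union of components of $\Gamma[D]$. Choosing one index $u$ in each of these components proves the first claim.

For the second, the disagreements of $x$ and $y$ within a clique all lie in one component of $\Gamma[D(x,y)]$. A crossover therefore either fixes or exchanges the two restrictions to that clique. In both cases the clique contributes the same factor to $P'(x)P'(y)$. ∎

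*Proof of (a).* Let $\Gamma$ be the moral graph of $G$, and take $S_v=\partial(v)$. By Lemma E.1 with $P'=P$, Condition 1 holds with $\eta=0$ and $J=d$. Apply Theorem 3.2 with $\epsilon/2$ in place of $\epsilon$. ∎

*Proof of (b).* We first estimate a graph. For $|A|\le2$, put $\phi(A)=H(X_A\mid X_{V\setminus A})$. Since $P$ is positive, the law of $X_A$ given all other coordinates is determined by single-coordinate probability ratios. It therefore depends on a set $M_A\subseteq V\setminus A$ of at most $2m$ coordinates. Hence
$$\phi(A)=\min_{S\subseteq V\setminus A,\ |S|\le2m}H(X_A\mid X_S).$$
By the chain rule,
$$I_{uw}:=I(X_u;X_w\mid X_{V\setminus\{u,w\}})=\phi(\{u,w\})-\phi(\{u\})-\phi(\{w\}).$$
Estimate $I_{uw}$ by using plug-in entropies in these formulas. On the event of Lemma A.2 with $\ell=2m+2$, every estimate has error at most $\kappa$. Let $\Gamma$ consist of the pairs whose estimate exceeds $\kappa$.

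*Completeness.* Every edge of $\Gamma$ has $I_{uw}>0$, so it is an edge of the moral graph of $G$. Lemma E.1(1) applies with $S_v=\partial(v)$.

*Soundness.* Let $u,w$ be nonadjacent in $\Gamma$, and put $M=M_{\{u,w\}}$. Then $I(X_u;X_w\mid X_M)=I_{uw}\le2\kappa$. By averaging, every conditional probability of one coordinate given any set of other coordinates is at least $\delta$. In particular, $P(x_M)\ge\delta^{2m}$. Pinsker's inequality, applied separately for each $x_M$, gives
$$\left|\frac{P(x_u,x_w\mid x_M)}{P(x_u\mid x_M)P(x_w\mid x_M)}-1\right|\le\rho:=\sqrt\kappa\,\delta^{-m-2}.$$
If $\rho\le1/2$, the logarithm of this ratio has absolute value at most $2\rho$. Every mixed second difference of $\log P$ in the coordinates $u,w$ then has absolute value at most $8\rho$.

Suppose that a cluster crossover sends $(x,y)$ to $(x',y')$ by exchanging the component $C$, and let $C'=D(x,y)\setminus C$. No edge of $\Gamma$ joins $C$ to $C'$. Let $\psi(i,j)$ be the value of $\log P$ after the first $i$ coordinates of $C$ and the first $j$ coordinates of $C'$ have been changed from $x$ to $y$. Then
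$$\log\frac{P(x)P(y)}{P(x')P(y')}=\psi(|C|,|C'|)-\psi(|C|,0)-\psi(0,|C'|)+\psi(0,0).$$
The right side is a telescoping sum of $|C||C'|\le d^2/4$ mixed second differences at nonadjacent pairs. Its absolute value is at most $2d^2\rho$. Hence (C1) holds with $\eta=2d^2\rho$.

Finally, take $J=d$, choose $N,T,\eta$ from (2) as before, and set $\kappa=(\eta\delta^{m+2}/(2d^2))^2$. Then $\rho\le1/2$, and the sample size and running time have the stated form. As in the proof of Theorem 5.1, the expected error is at most $3\epsilon$, and we rescale $\epsilon$. ∎

## Appendix F. Proof of Theorem 5.3

For $A\subseteq V$, let $\mathrm{rel}(A)=\mathrm{de}(\mathrm{an}(A))$. This is the set of nodes that share an ancestor with some node of $A$. Write $\mathrm{rel}^k$ for the $k$-fold iterate.

**Proposition F.1.** Let $k\ge1$. Suppose that $G$ has in-degree at most $k$ and that $|\mathrm{rel}^k(\mathrm{de}(v))|\le L$ for all $v$. Given only $k$ and $L$, one can $\epsilon$-learn every $P$ that factorizes over $G$ in time $(dq)^{O(k)}q^{O(L)}\epsilon^{-O(1)}$.

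*Proof.* Use the cluster crossovers of the graph $\Gamma=\Gamma_\emptyset$ from Section 4, and work on the event of Lemma A.2 with $\ell=k+1$.

*Completeness.* Two sets of nodes with no common ancestor are independent. By Lemma D.1(1), every tied set is therefore connected under the relation of sharing an ancestor. A tied set has at most $k+1$ nodes, so every $\Gamma$-neighbor of a node $u$ lies in $\mathrm{rel}^k(\{u\})$. Lemma E.1(1) applies with $S_v=\mathrm{rel}^k(\mathrm{de}(v))\setminus\mathrm{de}(v)$ and $b=L$.

*Soundness.* Apply Lemma D.1(2) to the family of $v$, and write the piece containing $v$ as $\{v\}\cup\mathrm{pa}'(v)$, where $\mathrm{pa}'(v)\subseteq\mathrm{pa}(v)$. This piece is a clique of $\Gamma$. Let
$$P'(x)=\prod_vP(x_v\mid x_{\mathrm{pa}'(v)}),$$
with arbitrary conditional laws at parent values of probability zero. Then
$$\mathrm{KL}(P\,\|\,P')=\sum_vI\big(X_v;X_{\mathrm{pa}(v)\setminus\mathrm{pa}'(v)}\mid X_{\mathrm{pa}'(v)}\big)\le2dk\kappa.$$
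By Lemma E.1(2) and Pinsker's inequality, (C1) holds with $\eta=4\sqrt{dk\kappa}$.

Take $J=d$, choose $N,T,\eta$ from (2) as before, and set $\kappa=\eta^2/(16dk)$. The conclusion follows as in the proof of Theorem 5.1. ∎

The next lemma uses the technique of dividing random ranks into levels, from the study of local computation algorithms (Reingold and Vardi, 2016).

**Lemma F.2.** Orient a graph of degree at most $\Delta$ by a uniformly random order. There is a constant $C_\Delta$, depending only on $\Delta$, such that with probability at least $1-1/d$,
$$|\mathrm{rel}^\Delta(\mathrm{de}(v))|\le C_\Delta\log d\qquad\text{for all }v.$$

*Proof.* Generate the order from independent uniform labels $\xi_v\in(0,1)$, with edges pointing toward larger labels. Put $R=16\Delta^4$, and call $\lceil R\xi_v\rceil$ the *level* of $v$. Let $t_0=\lceil\log_4(2Rd^2)\rceil$.

Let $\mathcal E$ be the event that, for every $t\ge t_0$, no connected set of $2t$ nodes contains $t$ nodes of the same level. Each such connected set is the set of nodes visited by a walk of length $4t-2$, so there are at most $d\Delta^{4t}$ of them. A fixed set contains $t$ nodes of a fixed level with probability at most $\binom{2t}tR^{-t}\le(4/R)^t$. Hence
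$$\Pr(\mathcal E^c)\le Rd\sum_{t\ge t_0}\Big(\frac{4\Delta^4}R\Big)^t\le2Rd\,4^{-t_0}\le\frac1d.$$

Assume that $\mathcal E$ holds. For a connected set $A$ and a level $\ell$, let $E_\ell(A)$ consist of $A$ and all nodes reachable from $A$ by an undirected path whose nodes after the first have level $\ell$. This set is connected. Moreover, if $|A|\le t$ and $t\ge t_0$, then $|E_\ell(A)|<2t$. Otherwise we could grow $A$ inside $E_\ell(A)$ to a connected set of exactly $2t$ nodes. At least $t$ of those nodes would have level $\ell$, contradicting $\mathcal E$.

Levels are nondecreasing along directed paths. Applying $E_1,\dots,E_R$ successively to $A$ therefore gives a superset of $\mathrm{de}(A)$. Applying them in the reverse order gives a superset of $\mathrm{an}(A)$. So $\mathrm{rel}^\Delta(\mathrm{de}(v))$ is contained in a set obtained from $\{v\}$ by $(2\Delta+1)R$ of these operations. Its size is at most $2^{(2\Delta+1)R}t_0$. ∎

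*Proof of Theorem 5.3.* Run the algorithm of Proposition F.1 with $k=\Delta$ and $L=\lceil\max(1,C_\Delta)\log d\rceil$. For fixed $q$ and $\Delta$, its running time is $\mathrm{poly}(d,1/\epsilon)$.

For (a), let $r$ be the depth. The set $\mathrm{rel}^\Delta(\mathrm{de}(v))$ lies within distance $(2\Delta+1)(r-1)$ of $v$ in the skeleton. Its size is therefore at most $\Delta^{(2\Delta+1)r}\le\log d\le L$.

For (b), apply Lemma F.2. The event in that lemma depends only on the order, so the guarantee holds for every choice of conditional probability tables. ∎
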